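\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\LLT}{LLT}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ea}{ea}
\DeclareMathOperator{\PF}{PF}
\newcommand{\cosp}{\mathrm{cospin}}
\newcommand{\N}{\mathbb{Z}_{\ge0}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KK}{\mathsf{K}}
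\newcommand{\xx}{\bm{x}}
\newcommand{\nnu}{\bm{\nu}}
\newcommand{\uu}{\bm{u}}
\newcommand{\bb}{\bm{b}}
\newcommand{\BB}{\bm{B}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\title{LLT cumulants, spanning trees and parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give cancellation-free expansions for several families of the LLT
cumulants of Dołęga and Kowalski. For every natural unit interval graph
with distinctly colored vertices, we expand the cumulant in elementary
symmetric functions as a sum over spanning trees. It is therefore
$e$-positive without the shift $q\to q+1$ used in earlier work. For a
connected graph, no other coloring has this property.

For arbitrary colorings we obtain Schur expansions in terms of tableaux and
generalized parking functions. They cover Hall--Littlewood tuples, melting
lollipops, and all Macdonald cumulants at $t=0$ and at $t=1$. We also give a
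negative answer to the problem of Dołęga and Kowalski on describing Schur
coefficients of LLT polynomials by families of graphs.
\end{abstract}

\maketitle

\section{Introduction}

In 1997, Lascoux, Leclerc and Thibon~\cite{LLT} defined a $q$-analogue of
the product of Schur functions. Eight years later, Haglund, Haiman and
Loehr~\cite{HHL} wrote the modified Macdonald polynomials as positive sums
of these \emph{LLT polynomials}. Both families are Schur-positive, by
theorems of Haiman~\cite{Hai} and of Grojnowski and Haiman~\cite{GH}. Neither
proof gives a combinatorial formula, and finding explicit expansions became
a subject of its own; see~\cite{AS,HNY} and the recent preprint~\cite{Tab}.

In 2017, Dołęga~\cite{Do17} conjectured that \emph{Macdonald cumulants},
which measure the failure of multiplicativity of Macdonald polynomials near
$q=1$, are Schur-positive as well. He later expanded them in monomials by
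means of $G$-parking functions~\cite{Do19}. In 2021, Dołęga and
Kowalski~\cite{DK} introduced \emph{LLT cumulants}, indexed by colored tuples
of skew shapes, and reduced the conjecture to its analogue for them. They
computed the coefficients of hook Schur functions, proved $e$-positivity for
vertical strips after the shift $q\to q+1$ \cite[Theorem~3.17]{DK}, and
stated a Schur expansion for melting lollipops \cite[Theorem~4.7]{DK}. They
also proposed two routes to a general formula: describing each Schur
coefficient by a family of graphs \cite[Problem~4.5]{DK}, and expanding
cumulants positively in LLT polynomials.

Along the second route, Kowalski~\cite{Ko} expanded the cumulant of a melting
lollipop with distinct colors as a sum of vertical-strip LLT polynomials over
spanning trees. He suggested that all unit interval graphs admit such an
expansion. Haglund and Tewari~\cite{HT} found a vertical-strip expansion for
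complete graphs with arbitrary colorings, that is, for Macdonald cumulants of
single rows. Alexandersson and Dai~\cite{AD} refined the shifted
$e$-expansion of~\cite{DK}.

\medskip

This note is about explicit formulae. None of the following results would
follow from Schur positivity alone.
\begin{itemize}
\item We pass from melting lollipops to \emph{all} natural unit interval
graphs, and from the Schur basis to the \emph{elementary} basis with no
shift. When the colors are distinct, the cumulant equals
$\sum_Tq^{\st(T)}e_{\sigma(T)}$, summed over spanning trees. For a connected
graph, $e$-positivity holds if and only if the colors are distinct
(Theorem~\ref{thm:e} and Corollary~\ref{cor:trees}).
\item We give positive combinatorial Schur expansions, for \emph{every}
coloring, of the cumulants of Hall--Littlewood tuples and of melting
lollipops. We do the same for \emph{every} Macdonald cumulant at $t=0$, at
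$t=1$, and in top degree in $t$ (Corollary~\ref{cor:HL},
Theorems~\ref{thm:t1} and~\ref{thm:lollipop}). At $t=1$ this includes the
cumulants studied in~\cite{HT}.
\item We show that \cite[Problem~4.5]{DK} has a negative answer, already for
six single boxes (Theorem~\ref{thm:no}). The example is a melting lollipop,
so the formula in \cite[Theorem~4.7]{DK} needs a correction, which
Theorem~\ref{thm:lollipop} supplies.
\end{itemize}

The first result starts from the formula of Alexandersson and
Sulzgruber~\cite{AS}. The second replaces graphs by a weaker structure, a
\emph{threshold model}, to which the inclusion--exclusion of Postnikov and
Shapiro~\cite{PS} still applies. We do not obtain a formula for all colored
tuples, and the general positivity conjectures of~\cite{Do17,DK} are neither
proved nor used here.

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:e} treats
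the elementary basis and Section~\ref{sec:schur} the Schur basis. The
counterexample and the remaining questions are in Section~\ref{sec:end}.
Statements of~\cite{DK} are numbered as in its arXiv version.

\section{Cumulants of LLT and Macdonald polynomials}\label{sec:prelim}

We write $\PP(I)$ for the set of set-partitions of $I$ and
$[k]_q=1+q+\dots+q^{k-1}$. The symbol $\chi(\cdot)$ is $1$ if its argument is
true and $0$ otherwise.

\subsection{LLT and Macdonald polynomials}

Let $\nnu=(\nu^1,\dots,\nu^\ell)$ be a tuple of skew shapes. A box $(x,y)$ of
$\nu^i$ has content $x-y$ and shifted content $\tilde c=\ell(x-y)+i-1$. A box
$a$ \emph{attacks} $b$ if $0<\tilde c(b)-\tilde c(a)<\ell$. For a
semistandard filling $T$ of $\nnu$, let $\inv(T)$ count the pairs in which
$a$ attacks $b$ and $T(a)>T(b)$. Then $\LLT(\nnu)=\sum_Tq^{\inv(T)}\xx^T$.
Dividing by the lowest power of $q$ that occurs gives $\LLT^{\cosp}(\nnu)$.

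When all shapes are single boxes, we label the boxes in order of shifted
content. The attacking pairs then form a \emph{natural unit interval graph}
$G$: if $a<b<c$ and $(a,c)$ is an edge, so are $(a,b)$ and $(b,c)$. Edges are
always directed from the smaller to the larger vertex. Both normalizations
equal
\[
\LLT(G)=\sum_{w\colon V(G)\to\mathbb Z_{>0}}
q^{|\{(a,b)\in E(G)\,:\,w_a>w_b\}|}\,\xx^w ,
\]
and subtuples correspond to induced subgraphs $G|_U$. The complete graph on
$m$ vertices is denoted by $\KK_m$.

Let $K_{\la\mu}(q)$ be the Kostka--Foulkes polynomials, and put
$n(\mu)=\sum_i(i-1)\mu_i$ and $\tilde K_{\la\mu}(q)=q^{n(\mu)}K_{\la\mu}(1/q)$.
The modified Macdonald polynomial $\tilde H_\mu(\xx;q,t)$ has degree $n(\mu)$
in $t$. We use three classical specializations~\cite{Mac,HHL}:
\begin{gather}
\tilde H_\mu(\xx;q,0)=\sum_\la\tilde K_{\la\mu'}(q)s_\la,\qquad
[t^{n(\mu)}]\tilde H_\mu=\sum_\la K_{\la'\mu'}(q)s_\la,\label{eq:HL}\\
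\tilde H_\mu(\xx;q,1)=\prod_j\LLT(\KK_{\mu_j}).\label{eq:t1}
\end{gather}

A \emph{Hall--Littlewood tuple} consists only of rows or only of columns,
with weakly decreasing sizes and with largest content $0$ in each shape.
Suppose that its sizes are the parts of $\mu'$. By the formula of~\cite{HHL},
its LLT polynomial is a power of $q$ times the first function in
\eqref{eq:HL} (for rows) or the second (for columns). These functions do not
vanish at $q=0$, so they are equal to $\LLT^{\cosp}$.

\subsection{Cumulants}

The \emph{cumulant} of a family $\uu=(u_B)$, indexed by the nonempty subsets
of $[1..r]$, is
\begin{equation}\label{eq:cum}
\ka(\uu)=(q-1)^{1-r}\sum_{\pi\in\PP([1..r])}(-1)^{|\pi|-1}(|\pi|-1)!
\prod_{B\in\pi}u_B .
\end{equation}
An \emph{$r$-coloring} of $\nnu$ is a surjection $f\colon[1..\ell]\to[1..r]$.
Let $\nnu^B$ be the subtuple of shapes with colors in $B$. The \emph{LLT
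cumulant} $\ka(\nnu,f)$ is the cumulant of $u_B=\LLT^{\cosp}(\nnu^B)$. For
single boxes we write $\ka(G,f)$, and simply $\ka(G)$ if $f$ is injective.
The \emph{Macdonald cumulant} $\ka(\la^1,\dots,\la^r)$ is the cumulant of
$u_B=\tilde H_{\la^B}$, where $\la^B_j=\sum_{i\in B}\la^i_j$.

Let $\Gamma$ be a multigraph on a set $V$, with loops allowed and with
totally ordered edges. Its \emph{inversion polynomial} is
$\I_\Gamma(q)=\sum_Tq^{\ea(T)}$. The sum runs over spanning trees, and
$\ea(T)$ counts the edges outside $T$ that are smallest in their fundamental
cycle. Thus $\I_\Gamma$ is the Tutte polynomial at $(1,q)$ if $\Gamma$ is
connected, and $0$ otherwise. Let $e_\Gamma(\pi)$ count the edges with both
ends in one block of $\pi$. Then \cite[Lemma~3.9]{DK}
\begin{equation}\label{eq:tutte}
\sum_{\pi\in\PP(V)}(-1)^{|\pi|-1}(|\pi|-1)!\,q^{e_\Gamma(\pi)}
=(q-1)^{|V|-1}\I_\Gamma(q).
\end{equation}

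\section{Spanning trees and $e$-positivity}\label{sec:e}

Let $G$ be a natural unit interval graph on $[1..n]$. For a set-partition
$\sigma$ we put $e_\sigma=\prod_{P\in\sigma}e_{|P|}$. Given $F\subseteq E(G)$,
let $\theta_F(v)$ be the smallest vertex from which $v$ can be reached by a
directed path in $F$, possibly of length zero. The fibers of $\theta_F$ form
a set-partition $\sigma(F)$.

\begin{theorem}[\cite{AS}; see {\cite[Theorem~3.16]{DK}}]\label{thm:AS}
We have
\[\LLT(G)=\sum_{F\subseteq E(G)}(q-1)^{|F|}e_{\sigma(F)}.\]
\end{theorem}

We collect the terms with a given $\sigma(F)$. For $\sigma\in\PP([1..n])$,
let $m_\sigma(v)$ be the minimum of the block containing $v$. Call an edge
$(a,b)$ \emph{inner}, \emph{forward} or \emph{backward} according as
$m_\sigma(a)$ is equal to, smaller than or larger than $m_\sigma(b)$. Let
$\iota_\sigma(b)$ be the number of inner edges ending at $b$, let
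$\beta(\sigma)$ be the number of backward edges, and set
\[
c_\sigma(q)=\prod_{b\,:\,b\ne m_\sigma(b)}[\iota_\sigma(b)]_q .
\]
The identity in the next lemma is a form of the increasing forest expansion
of Abreu and Nigro~\cite{AN}.

\begin{lemma}\label{lem:fibers}
We have $\sigma(F)=\sigma$ if and only if $F$ contains no forward edge and,
for every $b\neq m_\sigma(b)$, contains an inner edge ending at $b$.
Consequently,
\begin{equation}\label{eq:forest}
\LLT(G)=\sum_{\sigma\in\PP([1..n])}
(q-1)^{n-|\sigma|}\,c_\sigma(q)\,q^{\beta(\sigma)}e_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The function $\theta_F$ is the unique solution of the recursion
\[\theta(b)=\min\big(\{b\}\cup\{\theta(a):(a,b)\in F\}\big).\]
Since $\theta_F(\theta_F(v))=\theta_F(v)\le v$, the value $\theta_F(v)$ is the
minimum of the fiber containing $v$. Hence $\sigma(F)=\sigma$ exactly when
$m_\sigma$ solves the recursion. At the vertex $b$ this means that
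$m_\sigma(b)\le m_\sigma(a)$ for all $(a,b)\in F$, with equality for some
such edge unless $m_\sigma(b)=b$. This is the stated condition.

Now sum $(q-1)^{|F|}$ over these sets $F$. No inner edge ends at the minimum
of a block. Each of the other $n-|\sigma|$ vertices $b$ contributes
$q^{\iota_\sigma(b)}-1=(q-1)[\iota_\sigma(b)]_q$. Backward edges are
unconstrained and contribute $q$ each.
\end{proof}

What matters for cumulants is that the type of an edge depends only on the
blocks containing its ends. Fix an $r$-coloring $f$ of $G$. Let $\bar\sigma$
be the finest set-partition of $[1..n]$ that is coarser than both $\sigma$
and the partition into color classes. Let $\Gamma_\sigma$ be the multigraph
whose vertices are the blocks of $\bar\sigma$ and whose edges are the
backward edges of $\sigma$, ordered lexicographically.

\begin{theorem}\label{thm:e}
For every $r$-colored natural unit interval graph $(G,f)$ on $[1..n]$,
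\begin{equation}\label{eq:e}
\ka(G,f)=\sum_{\sigma\in\PP([1..n])}(q-1)^{\,n-r-|\sigma|+|\bar\sigma|}\,
c_\sigma(q)\,\I_{\Gamma_\sigma}(q)\,e_\sigma .
\end{equation}
If $f$ is injective, then
$\ka(G)=\sum_\sigma c_\sigma(q)\I_{\Gamma_\sigma}(q)e_\sigma$, so all its
coefficients in the elementary basis lie in $\N[q]$. If $G$ is connected and
$f$ is not injective, the coefficient of $e_n$ does not lie in $\N[q]$.
\end{theorem}

\begin{proof}
Take $\pi\in\PP([1..r])$ and apply \eqref{eq:forest} to each of the graphs
$G|_{f^{-1}(B)}$, $B\in\pi$. Choosing a set-partition of each $f^{-1}(B)$
amounts to choosing $\sigma\in\PP([1..n])$ that refines
$f^{-1}\pi=\{f^{-1}(B):B\in\pi\}$. An edge inside $f^{-1}(B)$ has the same
type in the subgraph as in $G$. Therefore
\[
\prod_{B\in\pi}\LLT(G|_{f^{-1}(B)})
=\sum_{\sigma\text{ refines }f^{-1}\pi}
(q-1)^{n-|\sigma|}c_\sigma(q)\,q^{\beta(\sigma,\pi)}e_\sigma ,
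\]
where $\beta(\sigma,\pi)$ counts the backward edges of $\sigma$ with both
ends in one block of $f^{-1}\pi$.

For a fixed $\sigma$, the partitions $f^{-1}\pi$ refined by $\sigma$ are
exactly the coarsenings of $\bar\sigma$. They correspond to the
set-partitions $\pi'$ of the vertex set of $\Gamma_\sigma$, with
$|\pi'|=|\pi|$ and $e_{\Gamma_\sigma}(\pi')=\beta(\sigma,\pi)$. Substituting
into \eqref{eq:cum} and using \eqref{eq:tutte} gives \eqref{eq:e}.

If $f$ is injective, then $r=n$ and $\bar\sigma=\sigma$, so every power of
$q-1$ disappears. For any $f$, only $\sigma=\{[1..n]\}$ contributes to the
coefficient of $e_n$. This coefficient is
\[(q-1)^{n-r}\prod_{b=2}^n[\deg_{\rm in}(b)]_q.\]
If $G$ is connected, then $(b-1,b)$ is an edge for each $b\ge2$, so this
polynomial is nonzero. For $r<n$ it vanishes at $q=1$, and so it has a
negative coefficient.
\end{proof}

Assume now that $f$ is injective. Let $T$ be a spanning tree of $G$ and put
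$\sigma=\sigma(T)$. By Lemma~\ref{lem:fibers}, each $b\ne m_\sigma(b)$ is the
end of an inner edge $(p(b),b)$ of $T$. These edges already span every block,
so $T$ has no other inner edge. The remaining edges of $T$ are backward and
form a spanning tree $T'$ of $\Gamma_\sigma$. Define
\[
\st(T)=\ea(T')+\big|\{\text{inner edges }(a,b)\text{ of }G:a<p(b)\}\big| .
\]

\begin{corollary}\label{cor:trees}
For every natural unit interval graph $G$,
\[
\ka(G)=\sum_Tq^{\st(T)}e_{\sigma(T)},
\]
where $T$ runs over the spanning trees of $G$. In particular,
$[s_\la]\ka(G)=\sum_Tq^{\st(T)}K_{\la',\sigma(T)}$, where the Kostka number
is taken with content given by the block sizes of $\sigma(T)$.
\end{corollary}

\begin{proof}
Fix $\sigma$. Choose one inner edge ending at each $b\ne m_\sigma(b)$, and
choose a spanning tree of $\Gamma_\sigma$. Together these edges form a
spanning tree $T$ of $G$, and $\sigma(T)=\sigma$ by Lemma~\ref{lem:fibers}.
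By the discussion above, every such $T$ arises exactly once. The two kinds of
choices have generating functions $c_\sigma$ and $\I_{\Gamma_\sigma}$, so
Theorem~\ref{thm:e} applies.
\end{proof}

\begin{example}
The $16$ spanning trees of $\KK_4$ give
\[
\ka(\KK_4)=(1+q)(1+q+q^2)e_4+(1+q)(2+q)e_{31}+(2+q)e_{22}+e_{211}.
\]
For instance, the partitions $12|34$, $13|24$ and $14|23$ have $0$, $1$ and
$2$ backward edges, and contribute $0$, $1$ and $1+q$ to the coefficient of
$e_{22}$. For complete graphs, $e$-positivity can also be deduced from
results on Theta operators; see \cite[Section~1.3]{HT}.
\end{example}

\begin{remark}
Each $e_\sigma$ is the LLT polynomial of a tuple of columns placed far apart.
So Corollary~\ref{cor:trees} expands $\ka(G)$ in vertical-strip LLT
polynomials, as asked at the end of~\cite{DK}. It is a spanning tree
expansion of the kind suggested in~\cite{Ko}, except that its coefficients
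are powers of $q$ rather than $1$.

Unshifted $e$-positivity of $\ka(\nnu,f)$ does not extend to longer columns.
For the Hall--Littlewood tuple of three columns of size $2$ with distinct
colors, \eqref{eq:HL} shows that the cumulant at $q=0$ is
\[s_{33}-3s_{22}s_{11}+2s_{11}^3=e_{321}+e_{33}+e_{411}-e_{42}.\]
\end{remark}

\section{Parking functions and Schur expansions}\label{sec:schur}

\subsection{Threshold models}

Fix a color $\rho\in[1..r]$, called the \emph{root}. A \emph{threshold
function} $d$ assigns an integer $d_i(A)\ge0$ to every set $A\subseteq[1..r]$
containing $\rho$ and every color $i\notin A$. We require that
$d_i(A)\le d_i(A')$ whenever $A\subseteq A'$ and $i\notin A'$.

A \emph{$d$-parking function} is a vector $a=(a_i)_{i\neq\rho}$ of
nonnegative integers with the following property: for every proper subset $A$
containing $\rho$, some $i\notin A$ satisfies $a_i<d_i(A)$. These vectors
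form a finite set $\PF(d)$. We write $|a|=\sum_ia_i$.

A \emph{rooted composition} is an ordered set-partition
$\BB=(B_1,\dots,B_p)$ of $[1..r]$ with $\rho\in B_1$. We put
$A_j=B_1\cup\dots\cup B_j$ and
\[
d(\BB)=\sum_{j=2}^p\sum_{i\in B_j}d_i(A_{j-1}).
\]

\begin{definition}
Let $\uu=(u_B)$ be a family of symmetric functions with coefficients in
$\mathbb Z[q]$. A \emph{threshold model} for $\uu$ is a finite set
$\mathcal M$ whose elements $M$ carry a partition $\sh(M)$, an integer $E_M$
and a threshold function $d^M$, such that for every rooted composition
\begin{equation}\label{eq:model}
u_{B_1}\cdots u_{B_p}=\sum_{M\in\mathcal M}q^{E_M-d^M(\BB)}s_{\sh(M)} .
\end{equation}
\end{definition}

A multigraph on $[1..r]$ gives such data: let $E$ be its number of edges and
$d_i(A)$ the number of edges between $i$ and $A$. Then $E-d(\BB)$ counts the
edges inside the blocks, and $\PF(d)$ is the set of $G$-parking functions. So
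the families of graphs sought in \cite[Problem~4.5]{DK} are special threshold
models. The weaker notion is enough to compute cumulants.

\begin{theorem}\label{thm:model}
If $\mathcal M$ is a threshold model for $\uu$, then
\begin{equation}\label{eq:PF}
\ka(\uu)=\sum_{M\in\mathcal M}\ \sum_{a\in\PF(d^M)}
q^{E_M-r+1-|a|}\,s_{\sh(M)},
\end{equation}
and all the exponents are nonnegative.
\end{theorem}

\begin{proof}
We first show that every threshold function satisfies
\begin{equation}\label{eq:PS}
\sum_{a\in\PF(d)}z^{|a|}=(1-z)^{1-r}\sum_{\BB}(-1)^{p-1}z^{d(\BB)},
\end{equation}
where $\BB$ runs over rooted compositions. This is the Hilbert series of a
monotone monomial ideal computed in~\cite{PS}; we include a short argument.

Call a set $A\ni\rho$ \emph{closed} for a vector $a$ if $a_i\ge d_i(A)$ for
all $i\notin A$. The set $[1..r]$ is always closed, and it is the only closed
set exactly when $a\in\PF(d)$. By monotonicity, an intersection of closed
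sets is closed. Again by monotonicity, $A_1,\dots,A_p$ are all closed if and
only if $a_i\ge d_i(A_{j-1})$ for all $j\ge2$ and $i\in B_j$. The vectors
satisfying these inequalities have generating function
$(1-z)^{1-r}z^{d(\BB)}$.

So the right side of \eqref{eq:PS} counts each $a$ with weight
$\sum(-1)^{p-1}$, summed over the chains
$A_1\subsetneq\dots\subsetneq A_p=[1..r]$ of sets closed for $a$. This weight
is $1$ if $a\in\PF(d)$. Otherwise the smallest closed set is a proper subset,
and adding it to a chain or deleting it is a sign-reversing involution. This
proves \eqref{eq:PS}.

A set-partition with $p$ blocks underlies $(p-1)!$ rooted compositions. Hence
\[\ka(\uu)=(q-1)^{1-r}\sum_{\BB}(-1)^{p-1}u_{B_1}\cdots u_{B_p}.\]
Insert \eqref{eq:model} and use \eqref{eq:PS} with $z=1/q$ to get
\eqref{eq:PF}.

Finally, let $a\in\PF(d^M)$. The parking condition lets us list the colors as
$\rho=i_1,i_2,\dots,i_r$ with $a_{i_j}<d^M_{i_j}(\{i_1,\dots,i_{j-1}\})$ for
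$j\ge2$. For $\BB=(\{i_1\},\dots,\{i_r\})$ this gives
$|a|+r-1\le d^M(\BB)$. Moreover $d^M(\BB)\le E_M$, because the left side of
\eqref{eq:model} is a polynomial in $q$ and the right side has no
cancellation.
\end{proof}

\subsection{Hall--Littlewood cumulants}

Let $R_1,\dots,R_\ell$ be rectangular partitions and let $N\ge\sum_c|R_c|$.
We consider sequences $\bb=(b_1,\dots,b_\ell)$ of semistandard tableaux of
shapes $R_1,\dots,R_\ell$ with entries at most $N$. They form a
$\mathfrak{gl}_N$-crystal. We recall the standard facts on the combinatorial
$R$-matrix~\cite{KKM,NY,Sh}.

Let $b,b'$ be tableaux of rectangular shapes $R,R'$. There is a unique pair
$\tilde b',\tilde b$ of shapes $R',R$ with $b\cdot b'=\tilde b'\cdot\tilde b$
in the plactic monoid. Let $H=H(b,b')\ge0$ be the number of boxes of
$b\cdot b'$ outside its first $\max(\ell(R),\ell(R'))$ rows. The map
$(b,b')\mapsto(\tilde b',\tilde b)$ is a crystal isomorphism, and $H$ is
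constant on connected components. Attach an integer to each tableau, and
define the \emph{exchange} of two adjacent factors by
\[
\big((b,\delta),(b',\delta')\big)\longmapsto
\big((\tilde b',\delta'-H),(\tilde b,\delta+H)\big).
\]
Exchanges are involutions and satisfy the Yang--Baxter equation.

Start from $\bb$ with all integers equal to $0$. Exchanges bring the factors
into any prescribed order, and the result does not depend on the route. The
integer attached to the factor $c$ depends only on the set $U$ of factors to
its left, since two orders with the same $U$ are related by exchanges that do
not involve $c$. Denote it by $\delta_c(U)$ and put
\[
h_c(U)=\delta_c(U)-\delta_c(\emptyset).
\]
In words, $h_c(U)$ is the sum of the values of $H$ met when the factor $c$
moves from just behind $U$ to the front. The \emph{energy} and the
\emph{one-dimensional sum} are
\[
D(\bb)=\sum_{c=1}^\ell h_c([1..c-1]),\qquad
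X(R_1,\dots,R_\ell)=\sum_{\bb}q^{D(\bb)}\xx^{\bb}.
\]
Nakayashiki and Yamada~\cite{NY} proved the following. If the $R_c$ are rows
whose sizes form a partition $\eta$, then
$X=\sum_\la\tilde K_{\la\eta}(q)s_\la$. If they are columns, then
$X=\sum_\la K_{\la'\eta}(q)s_\la$.

\begin{theorem}\label{thm:KR}
Let $f$ be an $r$-coloring of $(R_1,\dots,R_\ell)$, and let $u_B$ be the
one-dimensional sum of the rectangles with colors in $B$. For any root, the
highest weight elements $\bb$ form a threshold model for $\uu$, with
$\sh(\bb)$ the weight of $\bb$ and
\[
E_{\bb}=D(\bb),\qquad
d^{\bb}_i(A)=\sum_{c\,:\,f(c)=i}h_c\big(f^{-1}(A)\big).
\]
\end{theorem}

\begin{proof}
Let $j\notin U\cup\{c\}$, and order the factors so that they begin with
$U,j,c$. Exchanging $j$ and $c$ shows that $h_c(U\cup\{j\})-h_c(U)$ is a
value of $H$, hence nonnegative. So $d^{\bb}$ is a threshold function.

Exchanges preserve the sum of the attached integers. Therefore, in any order
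of the factors,
\begin{equation}\label{eq:anyorder}
D(\bb)=\sum_c h_c(U_c),
\end{equation}
where $U_c$ is the set of factors to the left of $c$.

Fix a rooted composition $\BB$ and put $A_0=\emptyset$. Place first the
factors with colors in $B_1$, then those with colors in $B_2$, and so on,
keeping the original order within each group. This is a weight-preserving
bijection $\bb\mapsto(\bb^{(1)},\dots,\bb^{(p)})$. For $c$ in the $j$-th
group, $h_c(U_c)-h_c(f^{-1}(A_{j-1}))$ is the sum of the values of $H$ met
when $c$ moves to the front of its group. This is precisely the contribution
of $c$ to $D(\bb^{(j)})$. Summing over $c$ and using \eqref{eq:anyorder}, we
get
\[
D(\bb)-d^{\bb}(\BB)=\sum_{j=1}^pD(\bb^{(j)}).
\]
Hence $\sum_{\bb}q^{D(\bb)-d^{\bb}(\BB)}\xx^{\bb}=u_{B_1}\cdots u_{B_p}$,
where the sum runs over the whole crystal.

All the numbers $h_c(U)$ are constant on connected components. Each component
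has one highest weight element $\bb$, and its character is $s_{\sh(\bb)}$.
This gives \eqref{eq:model}.
\end{proof}

\begin{corollary}\label{cor:HL}
Formula \eqref{eq:PF}, with the model of Theorem~\ref{thm:KR}, is the Schur
expansion of each of the following.
\begin{enumerate}
\item The cumulant $\ka(\nnu,f)$ of a Hall--Littlewood tuple with any
coloring. Here the $R_c$ are the rows or columns of $\nnu$.
\item Any Macdonald cumulant $\ka(\la^1,\dots,\la^r)$ at $t=0$. Here each
column of $\la^i$ gives one row $R_c$ of the same size and of color $i$, and
the $R_c$ are listed by decreasing size.
\item The coefficient of $t^{\,n(\la^1)+\dots+n(\la^r)}$ in
$\ka(\la^1,\dots,\la^r)$. Here columns replace the rows in {\rm(2)}.
\end{enumerate}
\end{corollary}

\begin{proof}
Compare \eqref{eq:HL} with the theorem of Nakayashiki and Yamada. For (1),
subtuples of Hall--Littlewood tuples are again Hall--Littlewood tuples. For
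(2) and (3), the columns of $\la^B$ are those of the $\la^i$ with $i\in B$.
In particular $n(\la^B)=\sum_{i\in B}n(\la^i)$, so the coefficient in (3) is
the cumulant of the top coefficients.
\end{proof}

\subsection{Macdonald cumulants at $t=1$ and melting lollipops}

For a word $w$ of length $m$, let $\Des(w)=\{j:w_j>w_{j+1}\}$, let $\maj(w)$
be the sum of its elements, and let $\inv(w)$ be the number of inversions.
For $s\ge0$ put
\[\des_s(w)=|\{j\in\Des(w):j\ge m-s\}|.\]
This is weakly increasing in $s$. We use two classical facts.
\begin{itemize}
\item[(F)] The statistics $\inv$ and $\maj$ are equidistributed on the
rearrangements of a word that end with a prescribed letter~\cite{Fo}. In
particular, $\LLT(\KK_m)=\sum_wq^{\maj(w)}\xx^w$.
\item[(R)] By the RSK correspondence, for every function $\varphi$ we have
\[\sum_w\varphi(\Des(w))\xx^w=\sum_T\varphi(\Des(T))s_{\sh(T)}.\]
Here $w$ runs over words of length $n$ and $T$ over standard Young tableaux
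with $n$ boxes.
\end{itemize}

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}
\item Let $w=w^{(p)}\cdots w^{(1)}$, where $w^{(j)}$ has length $b_j\ge0$, and
put $s_j=b_1+\dots+b_j$. Then
\[
\maj(w)-\sum_{j=2}^pb_j\des_{s_{j-1}}(w)=\sum_{j=1}^p\maj(w^{(j)}).
\]
\item For a letter $y$ and $1\le g\le b$, summing over words $v$ of length
$b$, we have
\[
\sum_vq^{\maj(v)+g\chi(v_b>y)}\xx^v
=\sum_vq^{\inv(v)+|\{i>b-g\,:\,v_i>y\}|}\xx^v .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A word of length $m$ satisfies $\maj(w)=\sum_{s=0}^{m-1}\des_s(w)$. Put
$s_0=0$. For $0\le s<b_j$ we have
$\des_{s_{j-1}+s}(w)-\des_{s_{j-1}}(w)=\des_s(w^{(j)})$. Sum over $s$ and
$j$.

(2) Write $v=uv'$ with $v'$ of length $g$, and fix $u$ and the multiset of
letters of $v'$. Up to a constant, the exponent on the right is $\inv(v'y)$.
By (F) we may replace it by $\maj(v'y)=\maj(v')+g\chi(v_b>y)$, and then by
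$\inv(v')+g\chi(v_b>y)$. So the right side equals
$\sum_vq^{\inv(v)+g\chi(v_b>y)}\xx^v$. Apply (F) once more.
\end{proof}

In the next two theorems, the data attached to a word $w$ depend only on
$\Des(w)$. We attach the same data to every standard tableau $T$ with
$\Des(T)=\Des(w)$. By (R), it suffices to check \eqref{eq:model} with a sum
over words and with $\xx^w$ in place of the Schur function.

\begin{theorem}\label{thm:t1}
Let $\la^1,\dots,\la^r$ be partitions and let $\mu=\la^{[1..r]}$. Cut a word
$w$ of length $|\mu|$ into consecutive factors $w^1,w^2,\dots$ of lengths
$\mu_1,\mu_2,\dots$, and put
\[
E=\sum_k\maj(w^k),\qquad d_i(A)=\sum_k\la^i_k\,\des_{\la^A_k}(w^k).
\]
Then, for any root,
\[
\ka(\la^1,\dots,\la^r)\big|_{t=1}
=\sum_T\sum_{a\in\PF(d^T)}q^{E_T-r+1-|a|}s_{\sh(T)},
\]
where $T$ runs over the standard Young tableaux with $|\mu|$ boxes.
\end{theorem}

\begin{proof}
Clearly $d$ is a threshold function. Given $\BB$, apply
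Lemma~\ref{lem:words}(1) to each $w^k$ with $b_j=\la^{B_j}_k$. It shows that
$E-d(\BB)$ is the sum of the major indices of all the resulting pieces. By
(F), the sum over words is $\prod_j\prod_k\LLT(\KK_{\la^{B_j}_k})$. By
\eqref{eq:t1} this is $\prod_j\tilde H_{\la^{B_j}}(\xx;q,1)$. So we have a
threshold model, and Theorem~\ref{thm:model} applies.
\end{proof}

\begin{example}
For four partitions $(1)$ the cumulant is $\ka(\KK_4)$. The two tableaux of
shape $(2,2)$ have descent sets $\{2\}$ and $\{1,3\}$. The first has
$d_i(\{\rho\})=0$, hence no parking function. The second has $E=4$ and
$d_i(A)=1,1,2$ for $|A|=1,2,3$. Its parking functions are $000$, $100$, $010$
and $001$. Thus $[s_{22}]\ka(\KK_4)=q+3$, in agreement with the example in
Section~\ref{sec:e}.
\end{example}

Let $0\le k<m\le n$. A \emph{melting lollipop} $G$ is the union of the
complete graph on $[1..m]$ and the path on $[m..n]$, with the edges
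$(1,m),\dots,(k,m)$ removed. Put $C=[1..m-1]$. For a word $w$ of length $n$,
write $w'=w_1\cdots w_{m-1}$ and $\epsilon_j=\chi(j\in\Des(w))$. Define
\[
E=\maj(w')+(m-1-k)\epsilon_{m-1}+\sum_{j=m}^{n-1}\epsilon_j .
\]
This is the statistic of Huh, Nam and Yoo~\cite{HNY} for $\LLT(G)$. For a set
of vertices $U\ni m$ and a vertex $c\notin U$, put
\[
h_c(U)=\begin{cases}
\des_{|U\cap C|}(w')+\chi(c>k)\,\epsilon_{m-1}&\text{if }c<m,\\
\chi(c-1\in U)\,\epsilon_{c-1}+\chi(c+1\in U)\,\epsilon_c&\text{if }c>m.
\end{cases}
\]

\begin{theorem}\label{thm:lollipop}
Let $f$ be any $r$-coloring of the melting lollipop $G$. Take the root
$\rho=f(m)$, and let $d_i(A)=\sum_{f(c)=i}h_c(f^{-1}(A))$. Then
\[
\ka(G,f)=\sum_T\sum_{a\in\PF(d^T)}q^{E_T-r+1-|a|}s_{\sh(T)},
\]
where $T$ runs over the standard Young tableaux with $n$ boxes.
\end{theorem}

\begin{proof}
Each $h_c(U)$ is weakly increasing in $U$, so $d$ is a threshold function.
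Fix $\BB$ and put $U_j=f^{-1}(B_j)$, so that $m\in U_1$. Write
$w'=w^{(p)}\cdots w^{(1)}$, where $w^{(j)}$ has length $|U_j\cap C|$. Let
$g=|U_1\cap[k+1..m-1]|$, and let $J$ be the set of those $j\ge m$ for which
$j$ and $j+1$ lie in the same one of the sets $U_1,\dots,U_p$. By
Lemma~\ref{lem:words}(1),
\[
E-d(\BB)=\sum_{j=1}^p\maj(w^{(j)})+g\,\epsilon_{m-1}+\sum_{j\in J}\epsilon_j .
\]

We sum over $w$. For $j\ge2$, the letters of $w^{(j)}$ occur in no other
term. By (F) they contribute the LLT polynomial of the complete graph on
$U_j\cap C$.

If $g>0$, then $w^{(1)}$ is nonempty and ends with $w_{m-1}$. We apply
Lemma~\ref{lem:words}(2) with $y=w_m$, or (F) if $g=0$. This replaces
$\maj(w^{(1)})+g\epsilon_{m-1}$ by the number of inversions of $w^{(1)}$ plus
the number of its last $g$ letters that exceed $w_m$. The neighbors of $m$ in
$U_1\cap C$ are the last $g$ elements of that set. So, regarding $w^{(1)}$ as
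a labeling of $U_1\cap C$, we have counted the inverted edges of $G$ inside
$(U_1\cap C)\cup\{m\}$.

The last sum counts the inverted edges of the path that lie inside one $U_j$.
Altogether we obtain $\prod_j\LLT(G|_{U_j})$. This is \eqref{eq:model}, and
Theorem~\ref{thm:model} applies.
\end{proof}

\section{Concluding remarks and questions}\label{sec:Conclude}\label{sec:end}

\subsection{Graphs do not suffice}

Let $\nnu$ be a tuple of $r$ skew shapes with distinct colors, and let $\la$
be a partition. Problem~4.5 of~\cite{DK} asks whether there is always a
family $\mathcal G$ of multigraphs on $[1..r]$ such that
\begin{equation}\label{eq:problem}
[s_\la]\prod_{B\in\pi}\LLT^{\cosp}(\nnu^B)
=\sum_{\Gamma\in\mathcal G}q^{e_\Gamma(\pi)}
\qquad\text{for all }\pi\in\PP([1..r]).
\end{equation}

\begin{theorem}\label{thm:no}
Let $\nnu$ consist of six single boxes of content $0$, and let $\la=(3,3)$.
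Then no family $\mathcal G$ satisfies \eqref{eq:problem}, even if its members
may be repeated or given positive real weights.
\end{theorem}

\begin{proof}
Here $\LLT^{\cosp}(\nnu^B)=\LLT(\KK_{|B|})$. The standard tableaux of shape
$(3,3)$ have descent sets $\{3\}$, $\{1,4\}$, $\{2,4\}$, $\{2,5\}$ and
$\{1,3,5\}$. By (F) and (R), the left side of \eqref{eq:problem} takes the
following values.
\[
\begin{array}{c|c|c|c|c}
\text{block sizes of }\pi&(1^6)&(2,1^4)&(2,2,2)&(6)\\\hline
\text{coefficient}&5&3+2q&1+3q+q^3&q^3+q^5+q^6+q^7+q^9
\end{array}
\]
Suppose that $\mathcal G$ exists. By the first two values, its members have
no loops and no multiple edges. By the third, no member contains exactly two
edges of a perfect matching of $\KK_6$. By the fourth, some member $\Gamma$
has exactly six edges.

Pairwise intersecting edges form a star or a triangle, so there are at most
five of them. Hence $\Gamma$ has two disjoint edges. It must then contain the
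perfect matching $M$ that they determine.

Every edge $e\notin M$ of $\KK_6$ is disjoint from exactly one edge $m\in M$.
Let $e'$ be the third edge of the perfect matching containing $e$ and $m$.
The map $e\mapsto e'$ is an involution without fixed points on the edges
outside $M$. Since $m\in\Gamma$, we have $e\in\Gamma$ if and only if
$e'\in\Gamma$. So $\Gamma$ has an odd number of edges, a contradiction.
\end{proof}

\begin{remark}
The graph $\KK_6$ is a melting lollipop, so Theorem~\ref{thm:no} contradicts
the first assertion of \cite[Theorem~4.7]{DK}. The proof given there applies
the formula of~\cite{HNY} to disjoint unions whose components are not labeled
by consecutive integers, and the formula can fail for such labelings. The
resulting expression for the cumulant gives $[s_{22}]\ka(\KK_4)=q+2$, whereas
the value is $q+3$. The Schur positivity asserted there is correct, by
Theorem~\ref{thm:lollipop}.
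\end{remark}

\subsection{The general case}

Corollary~\ref{cor:HL}, or a direct computation, shows that the Macdonald
cumulant $\ka((1,1),(1,1))$ at $t=0$ is $s_{31}+(1+q)s_{22}$. This is not a
nonnegative combination of LLT polynomials of tuples of ribbons. Indeed, at
$q=1$ such polynomials are sums of ribbon Schur functions, and every ribbon
Schur function of degree $4$ satisfies $[s_{22}]\le[s_{31}]+[s_{211}]$. So
the vertical-strip expansions of~\cite{HT} cannot extend to all Macdonald
cumulants. In view of this and of Theorem~\ref{thm:no}, we propose the
following replacement for \cite[Problem~4.5]{DK}.

\begin{problem}
Does the family $u_B=\LLT^{\cosp}(\nnu^B)$ admit an explicit threshold model
for every colored tuple of skew shapes?
\end{problem}

By Theorem~\ref{thm:model} and \cite[Theorems~2.9 and~2.10]{DK}, an
affirmative answer would give positive Schur expansions of all LLT and
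Macdonald cumulants. We have constructed such models only for the families in
Section~\ref{sec:schur}.

\end{document}
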